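\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\HYD}{{}_H\mathcal{YD}^H}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill $\square$ \vskip 4mm}

\begin{document}
\title{The braided T-category of generalized Yetter-Drinfeld modules
as a pull-back}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Hopf algebra $H$ with bijective antipode, Panaite and Staic proved that
the categories $\HYD(\alpha,\beta)$, where $\alpha,\beta\in Aut_{Hopf}(H)$,
are the components of a braided T-category $\YD(H)$. We give a short proof of
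this theorem. We show that $\YD(H)$ is the pull-back, along
$(\alpha,\beta)\mapsto\alpha\beta^{-1}$, of a T-category over $Aut_{Hopf}(H)$
whose conjugation is transport of structure and whose braiding is given by
the classical, untwisted formula. The dualities and the quasitriangular
T-coalgebra $DT(H)$ are obtained as consequences.
\end{abstract}

\section*{Introduction}

Let $H$ be a Hopf algebra with bijective antipode $S$, and write
$\Gamma=Aut_{Hopf}(H)$. For $\alpha,\beta\in\Gamma$, Panaite and Staic
\cite{ps} call a left $H$-module and right $H$-comodule $M$ an
{\it $(\alpha,\beta)$-Yetter-Drinfeld module} when
\[
(h\cdot m)_{(0)}\ot(h\cdot m)_{(1)}
=h_2\cdot m_{(0)}\ot\beta(h_3)m_{(1)}\alpha(S^{-1}(h_1)).
\]
The pair $(id,id)$ gives Yetter-Drinfeld modules, and $(S^2,id)$ gives the
anti-Yetter-Drinfeld modules of \cite{hkrs}, \cite{js}. The main theorem of
\cite{ps} (Theorem 3.5 there) says that the disjoint union $\YD(H)$ of the
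resulting categories $\HYD(\alpha,\beta)$ is a braided T-category, in the sense
of Turaev \cite{turaev}, over the group $G=\Gamma\times\Gamma$ with product
$(\alpha,\beta)*(\gamma,\delta)=(\alpha\gamma,\delta\gamma^{-1}\beta\gamma)$.
It is proved by expanding the above condition inside formulas that involve up
to three pairs of automorphisms, and cancelling antipodes.

Our aim is to prove this theorem, with the same structure maps, without those
computations. The key is that $(\alpha,\beta)\mapsto\alpha\beta^{-1}$ is a group
homomorphism $G\to\Gamma$ and that, once $h$ is made to act as $\beta^{-1}(h)$,
{\it the whole structure depends only on $\alpha\beta^{-1}$}. The conjugation
then just relabels $H$ along an automorphism, so its axioms are automatic, and
the braiding becomes $m\ot n\mapsto n_{(0)}\ot n_{(1)}m$. What remains is to
apply the compatibility condition twice for the tensor product and twice for
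the braiding; no antipode occurs in these four steps. This is done in
Section \ref{sec2}, and Section \ref{sec3} reads off the formulas of \cite{ps}.
The proof is then complete, and it relies on no earlier result, not even the
case $\alpha=\beta=id$. In Section \ref{sec4} we deduce the statements of
\cite{ps} on dualities and on $DT(H)$.

Several ingredients are known. The category of Section \ref{sec2} is the
restriction of $\YD(H)$ to the pairs $(\alpha,id)$, which
\cite[Remark 3.11]{ps} derives from the main theorem; we argue in the opposite
direction. Its analogue for T-coalgebras is Virelizier's twisted double
\cite{virelizier}, and our four steps are twisted forms of the classical ones
for Yetter-Drinfeld modules \cite{yetter}. That a single component
$\HYD(\alpha,\beta)$ can be described by one automorphism was observed by Aziz
and Vercruysse \cite[Section 2.3]{av}. What we add is that this reduction
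respects the grading, the tensor product, the conjugation and the braiding, so
that it proves the theorem. There is also a categorical approach: Barvels
\cite{barvels} builds a braided T-category from twisted centers, and \cite{av}
identifies generalized Yetter-Drinfeld modules with relative centers and
organizes them in a crossed braided bicategory. These results are more general,
but to reach $\YD(H)$ through them one has to construct the centers, verify the
axioms there and translate back to modules. None of this is needed here.

\section{Preliminaries}\label{sec1}

Vector spaces and tensor products are over a field $k$, and their associativity
and unit constraints are suppressed. Modules are left $H$-modules and comodules
are right $H$-comodules. We write $\Delta(h)=h_1\ot h_2$, and
$\rho(m)=m_{(0)}\ot m_{(1)}$ for a coaction, whose iterate is
$m_{(0)}\ot m_{(1)}\ot m_{(2)}$. The morphisms of $\HYD(\alpha,\beta)$ are the
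maps that are both $H$-linear and $H$-colinear. We use the defining condition in
the equivalent form
\begin{equation}\label{ab}
h_1\cdot m_{(0)}\ot\beta(h_2)m_{(1)}
=(h_2\cdot m)_{(0)}\ot(h_2\cdot m)_{(1)}\alpha(h_1),
\end{equation}
also given in \cite{ps}. To pass from one form to the other, substitute it in
the right hand side of the other and use
$S^{-1}(h_2)h_1=\varepsilon(h)1=h_2S^{-1}(h_1)$.

Following \cite{turaev}, \cite{zunino}, a {\it T-category} over a group $\Lambda$
is a monoidal category $\C$ which is a disjoint union of subcategories $\C_x$,
$x\in\Lambda$, with $\C_x\ot\C_y\subseteq\C_{xy}$ and unit object in $\C_1$,
together with an action $N\mapsto{}^xN$ of $\Lambda$ by strict monoidal
automorphisms such that ${}^x\C_y=\C_{xyx^{-1}}$. It is {\it braided} if there
are natural isomorphisms $c_{M,N}:M\ot N\to{}^xN\ot M$, for $M\in\C_x$ and
$N\in\C_y$, such that
\begin{align}
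{}^z(c_{M,N})&=c_{\,{}^zM,\,{}^zN},\label{b0}\\
c_{M\ot N,P}&=(c_{M,\,{}^yP}\ot id)\circ(id\ot c_{N,P}),\label{b1}\\
c_{M,N\ot P}&=(id\ot c_{M,P})\circ(c_{M,N}\ot id),\label{b2}
\end{align}
for all $z\in\Lambda$ and $P\in\C$.

Given such a $\C$ and a group homomorphism $\pi:\Lambda'\to\Lambda$, the
{\it pull-back} $\pi^*\C$ has as its $x$-component a copy of $\C_{\pi(x)}$, whose
objects we write $(x,M)$. Put
\[
(x,M)\ot(y,N)=(xy,M\ot N),\qquad {}^x(y,N)=(xyx^{-1},{}^{\pi(x)}N),
\]
and keep the braiding of $\C$. Then $\pi^*\C$ is a braided T-category over
$\Lambda'$, because each axiom holds in $\C$.

\section{A braided T-category over $Aut_{Hopf}(H)$}\label{sec2}

For $\sigma\in\Gamma$, let $\Y_\sigma=\HYD(\sigma,id)$, with actions written by
juxtaposition. Its objects are thus characterized by
\begin{equation}\label{Y}
h_1m_{(0)}\ot h_2m_{(1)}=(h_2m)_{(0)}\ot(h_2m)_{(1)}\sigma(h_1).
\end{equation}
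Let $\Y$ be the disjoint union of the categories $\Y_\sigma$. For
$M\in\Y_\sigma$ and $N\in\Y_\tau$, make $M\ot N$ a module and a comodule by
\begin{equation}\label{tens}
h(m\ot n)=\tau(h_1)m\ot h_2n,\qquad
\rho(m\ot n)=m_{(0)}\ot n_{(0)}\ot n_{(1)}m_{(1)},
\end{equation}
and define a linear map
\[
c_{M,N}:M\ot N\to N\ot M,\qquad m\ot n\mapsto n_{(0)}\ot n_{(1)}m.
\]
For $\theta\in\Gamma$, let ${}^\theta M$ be $M$ with its structure transported
along $\theta$: the element $h$ acts as $\theta^{-1}(h)$, and the coaction is
$(id\ot\theta)\circ\rho$. Morphisms are left unchanged.

\begin{proposition}\label{core}
With these structures, $\Y$ is a braided T-category over $\Gamma$.
\end{proposition}

\begin{proof}
{\it Tensor product.} Apply \eqref{Y} to $N$, and then to $M$ with $\tau(h)$ in
place of $h$:
\begin{align*}
&\tau(h_1)m_{(0)}\ot h_2n_{(0)}\ot h_3n_{(1)}m_{(1)}\\
&\qquad=\tau(h_1)m_{(0)}\ot(h_3n)_{(0)}\ot(h_3n)_{(1)}\tau(h_2)m_{(1)}\\
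&\qquad=(\tau(h_2)m)_{(0)}\ot(h_3n)_{(0)}\ot
(h_3n)_{(1)}(\tau(h_2)m)_{(1)}\,\sigma\tau(h_1).
\end{align*}
This says that $M\ot N\in\Y_{\sigma\tau}$. For $P\in\Y_\mu$, both bracketings of
$M\ot N\ot P$ have the action $\tau\mu(h_1)m\ot\mu(h_2)n\ot h_3p$ and the
coaction $m_{(0)}\ot n_{(0)}\ot p_{(0)}\ot p_{(1)}n_{(1)}m_{(1)}$. The unit is
$k\in\Y_{id}$ with trivial structures.

{\it Conjugation.} Transport of structure is an action of $\Gamma$. The
definitions above are expressed only in terms of the bialgebra $H$ and the
automorphisms $\sigma,\tau$, and relabelling $H$ along $\theta$ preserves the
former and conjugates the latter by $\theta$. Hence
${}^\theta M\in\Y_{\theta\sigma\theta^{-1}}$,
${}^\theta(M\ot N)={}^\theta M\ot{}^\theta N$, ${}^\theta k=k$, and \eqref{b0}
holds. (Explicitly: in \eqref{Y} and \eqref{tens}, replace $h$ by
$\theta^{-1}(h)$ and apply $\theta$ to the tensor factor $H$; in $c_{M,N}$, the
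maps $\theta^{-1}$ and $\theta$ cancel.)

{\it Braiding.} By \eqref{tens}, the object ${}^\sigma N\ot M$ has the action
$h_1n\ot h_2m$ and the coaction $n_{(0)}\ot m_{(0)}\ot m_{(1)}\sigma(n_{(1)})$.
So $c=c_{M,N}:M\ot N\to{}^\sigma N\ot M$ is $H$-linear by \eqref{Y} for $N$,
\[
c(h(m\ot n))=(h_2n)_{(0)}\ot(h_2n)_{(1)}\tau(h_1)m
=h_1n_{(0)}\ot h_2n_{(1)}m=h\,c(m\ot n),
\]
and $H$-colinear by \eqref{Y} for $M$,
\begin{align*}
\rho(c(m\ot n))
&=n_{(0)}\ot(n_{(2)}m)_{(0)}\ot(n_{(2)}m)_{(1)}\sigma(n_{(1)})\\
&=n_{(0)}\ot n_{(1)}m_{(0)}\ot n_{(2)}m_{(1)}=(c\ot id)(\rho(m\ot n)).
\end{align*}
It commutes with maps that are linear and colinear, so it is natural, and its
inverse is $n\ot m\mapsto S(n_{(1)})m\ot n_{(0)}$. Finally, both sides of
\eqref{b1} send $m\ot n\ot p$ to $p_{(0)}\ot\tau(p_{(1)})m\ot p_{(2)}n$, and both
sides of \eqref{b2} send it to $n_{(0)}\ot p_{(0)}\ot p_{(1)}n_{(1)}m$.
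\end{proof}

\section{The braided T-category $\YD(H)$}\label{sec3}

Since
$\alpha\gamma(\delta\gamma^{-1}\beta\gamma)^{-1}
=(\alpha\beta^{-1})(\gamma\delta^{-1})$,
the bijection $(\alpha,\beta)\mapsto(\alpha,\alpha\beta^{-1})$ turns the product
$*$ into that of the direct product $\Gamma\times\Gamma$. In particular $G$ is a
group and
\[
\pi:G\to\Gamma,\qquad\pi(\alpha,\beta)=\alpha\beta^{-1},
\]
is a homomorphism. We can now prove \cite[Theorem 3.5]{ps}.

\begin{theorem}\label{main}
$\YD(H)$ is a braided T-category over $G$, isomorphic to $\pi^*\Y$. Its unit is
$k$ with trivial structures. For $M\in\HYD(\alpha,\beta)$ and
$N\in\HYD(\gamma,\delta)$:

(i) $M\ot N$ has the action
$\gamma(h_1)\cdot m\ot\gamma^{-1}\beta\gamma(h_2)\cdot n$ and the coaction
$m_{(0)}\ot n_{(0)}\ot n_{(1)}m_{(1)}$;

(ii) ${}^{(\alpha,\beta)}N$ is $N$ with the action
$\gamma^{-1}\beta\gamma\alpha^{-1}(h)\cdot n$ and the coaction
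$n_{(0)}\ot\alpha\beta^{-1}(n_{(1)})$, and conjugation leaves morphisms
unchanged;

(iii) $c_{M,N}(m\ot n)=n_{(0)}\ot\beta^{-1}(n_{(1)})\cdot m$.
\end{theorem}

\begin{proof}
Put $x=(\alpha,\beta)$, $y=(\gamma,\delta)$, $\sigma=\pi(x)$ and $\tau=\pi(y)$.
Replacing $h$ by $\beta(h)$ in \eqref{Y} gives exactly \eqref{ab} for the action
\begin{equation}\label{twist}
h\cdot m=\beta(h)m.
\end{equation}
Thus \eqref{twist}, with coactions and morphisms unchanged, identifies
$\Y_{\pi(x)}$ with $\HYD(x)$ for every $x$, and hence $\pi^*\Y$ with $\YD(H)$.
By Proposition \ref{core}, this makes $\YD(H)$ a braided T-category over $G$.

It remains to read off the formulas. The coactions and (iii) are immediate. For
the actions, note that $\tau^{-1}(h)n=\gamma^{-1}(h)\cdot n$, because
$\tau^{-1}=\delta\gamma^{-1}$. The second coordinate of $x*y$ is
$\tau^{-1}\beta\gamma$, so by \eqref{twist} and \eqref{tens}
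\[
h\cdot(m\ot n)=\beta\gamma(h_1)m\ot\tau^{-1}\beta\gamma(h_2)n
=\gamma(h_1)\cdot m\ot\gamma^{-1}\beta\gamma(h_2)\cdot n.
\]
The second coordinate of $x*y*x^{-1}$ is
$(\sigma\tau\sigma^{-1})^{-1}\alpha\gamma\alpha^{-1}
=\sigma\tau^{-1}\beta\gamma\alpha^{-1}$, and ${}^xN$ corresponds to
${}^\sigma N$. So $h$ acts on ${}^xN$ by
$\tau^{-1}\beta\gamma\alpha^{-1}(h)n=\gamma^{-1}\beta\gamma\alpha^{-1}(h)\cdot n$.
\end{proof}

\begin{remark}{\em
If \eqref{ab} is taken as the definition, the proof uses the antipode only to
invert $c_{M,N}$, and never uses $S^{-1}$. The theorem then holds for every Hopf
algebra and, except for the invertibility of $c_{M,N}$, for every bialgebra.}
\end{remark}

\section{Dualities and the T-coalgebra $DT(H)$}\label{sec4}

We first treat left and right duals together; this gives
\cite[Theorem 3.8]{ps}.

\begin{theorem}\label{dual}
The finite dimensional objects of $\YD(H)$ form a braided T-category with left
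and right dualities. For such an $M\in\HYD(\alpha,\beta)$, the left dual $M^*$
($r=1$) and the right dual ${}^*M$ ($r=-1$) are the space $Hom(M,k)$ with
\[
(h\cdot f)(m)=f(\beta^{-1}\alpha^{-1}S^r(h)\cdot m),\qquad
f_{(0)}(m)f_{(1)}=f(m_{(0)})S^{-r}(m_{(1)}),
\]
and with the usual evaluation and coevaluation maps.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may work in $\Y$. Let $M\in\Y_\sigma$, with action
$\ell:H\to End(M)$. Regard the coaction as an element $W$ of the algebra
$End(M)\ot H$, so that \eqref{Y} reads
\[
(\ell(h_1)\ot h_2)\,W=W\,(\ell(h_2)\ot\sigma(h_1)).
\]
Let $t$ denote transposition. Give $Hom(M,k)$ the action
$\ell'=t\ell\sigma^{-1}S^r$ and the coaction $W'=(t\ot S^{-r})(W)$. In the
displayed identity, replace $h$ by $\sigma^{-1}S^r(h)$ and apply the algebra
anti-homomorphism $t\ot S^{-r}$. The result is
\[
W'\,(\ell'(h_2)\ot\sigma^{-1}(h_1))=(\ell'(h_1)\ot h_2)\,W',
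\]
so $Hom(M,k)\in\Y_{\sigma^{-1}}$.

Let $M'$ be the usual left ($r=1$) or right ($r=-1$) dual of the module $M$. By
\eqref{tens}, $h$ acts on $Hom(M,k)\ot M$ as it does on the usual tensor product
$M'\ot M$, and on $M\ot Hom(M,k)$ as $\sigma^{-1}(h)$ does on $M\ot M'$. The
coactions are those of the usual duals and tensor products of comodules over
$H^{op}$, whose antipode is $S^{-1}$. Evaluation and coevaluation are therefore
morphisms, and they satisfy the duality identities as linear maps.

Finally, for $\sigma=\alpha\beta^{-1}$ the second coordinate of
$(\alpha,\beta)^{-1}$ is $\sigma\alpha^{-1}$. So \eqref{twist} gives
$(h\cdot f)(m)=f(\alpha^{-1}S^r(h)m)=f(\beta^{-1}\alpha^{-1}S^r(h)\cdot m)$.
\end{proof}

For the right dual, the arXiv version of \cite{ps} prints
$\alpha^{-1}\beta^{-1}$; this should be read as $\beta^{-1}\alpha^{-1}$.

\begin{remark}{\em
The result on pairs in involution, \cite[Theorem 4.1]{ps}, now follows by the
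argument given there. Suppose that
$\alpha(h)=g^{-1}f(h_1)\beta(h_2)f(S(h_3))g$ for an algebra map $f:H\to k$ and a
group-like element $g$. Then $f(h_1)\beta(h_2)g=g\alpha(h_1)f(h_2)$, which is
\eqref{ab} for $L=k$ with $h\cdot1=f(h)$ and $\rho(1)=1\ot g$. Evaluation and
coevaluation identify $L^*\ot L$ and $L\ot L^*$ with the unit. Hence $L\ot-$ and
$L^*\ot-$ are mutually inverse isomorphisms between $\HYD$ and
$\HYD(\alpha,\beta)$.}
\end{remark}

From now on $H$ is finite dimensional, and $\{e_i\}$, $\{e^i\}$ are dual bases of
$H$ and $H^*$. For $x=(\alpha,\beta)$, let $A_x$ be the diagonal crossed product
of \cite{hn}, the associative algebra on $H^*\ot H$ with unit
$\varepsilon\bowtie1$ and product
\[
(p\bowtie h)(q\bowtie l)=
p\,(\alpha(h_1)\rightharpoonup q\leftharpoonup S^{-1}\beta(h_3))\bowtie h_2l,
\]
where $(h\rightharpoonup q\leftharpoonup h')(l)=q(h'lh)$. We use the known fact
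(\cite{cmz}; see also \cite[Sections 1 and 2]{ps}) that the formula
$(p\bowtie h)\cdot m=p((h\cdot m)_{(1)})(h\cdot m)_{(0)}$ identifies $\HYD(x)$
with the category of left $A_x$-modules. For $y=(\gamma,\delta)$, consider the
following linear maps and elements, defined in \cite{ps}:
\begin{align*}
&\Delta_{x,y}:A_{x*y}\to A_x\ot A_y,&&p\bowtie h\mapsto
(p_2\bowtie\gamma(h_1))\ot(p_1\bowtie\gamma^{-1}\beta\gamma(h_2)),\\
&\varepsilon:A_{(id,id)}\to k,&&p\bowtie h\mapsto p(1)\varepsilon(h),\\
&\varphi_x:A_y\to A_{x*y*x^{-1}},&&p\bowtie h\mapsto
p\circ\beta\alpha^{-1}\bowtie\alpha\gamma^{-1}\beta^{-1}\gamma(h),\\
&S_x:A_x\to A_{x^{-1}},&&p\bowtie h\mapsto
(\varepsilon\bowtie\alpha\beta S(h))(p\circ S^{-1}\bowtie1),\\
&R_{x,y}\in A_x\ot A_y,&&R_{x,y}=\textstyle\sum_i
(\varepsilon\bowtie\beta^{-1}(e_i))\ot(e^i\bowtie1).
\end{align*}
The next statement is \cite[Theorems 3.9 and 3.10]{ps}. The axioms of a
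quasitriangular T-coalgebra are listed in \cite[Section 1]{virelizier}; we obtain
them by the standard reconstruction argument.

\begin{theorem}
With these data, $DT(H)=\{A_x\}_{x\in G}$ is a quasitriangular T-coalgebra, and
$Rep(DT(H))$ is isomorphic to $\YD(H)$ as a braided T-category.
\end{theorem}

\begin{proof}
Let $M\in\HYD(x)$ and $N\in\HYD(y)$. Substituting $a=p\bowtie h$ in the formulas
of Theorems \ref{main} and \ref{dual}, we find that:

(a) $a$ acts on $M\ot N$ as $\Delta_{x,y}(a)$, and on $k$ as $\varepsilon(a)$;

(b) $\varphi_x(a)$ acts on ${}^xN$ as $a$ acts on $N$;

(c) $(a\cdot f)(m)=f(S_{x^{-1}}(a)\cdot m)$ for $f\in M^*$, if $M$ is finite
dimensional;

(d) $c_{M,N}$ is the action of $R_{x,y}$ followed by the flip.

\noindent
Now take all modules to be regular ones. These are finite dimensional, and an
element of a tensor product of the algebras $A_x$ is determined by its action on
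$1\ot\cdots\ot1$.

By (a), the module axioms for $M\ot N$ and $k$ say that $\Delta_{x,y}$ and
$\varepsilon$ are algebra maps, and the associativity and unit laws in $\YD(H)$
say that they are coassociative and counital. By (b), ${}^xN$ is the restriction
of $N$ along the inverse of the bijection $\varphi_x$, so $\varphi_x$ is an
algebra isomorphism. Since $G$ acts by strict monoidal functors,
$\varphi_x\varphi_y=\varphi_{x*y}$ and $\varphi_x$ preserves $\Delta$ and
$\varepsilon$. By (c), the linearity of evaluation and coevaluation gives
$S_{x^{-1}}(a_1)a_2=\varepsilon(a)1=a_1S_{x^{-1}}(a_2)$ in $A_x$, where
$a_1\ot a_2$ stands for $\Delta_{x^{-1},x}(a)$ on the left and for
$\Delta_{x,x^{-1}}(a)$ on the right. These are the antipode axioms.

By (d), $R_{x,y}$ is invertible because $c_{M,N}$ is. The linearity of $c_{M,N}$
and the identities \eqref{b0}, \eqref{b1}, \eqref{b2} become, in this order, the
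four axioms for $R$:
\begin{align*}
R_{x,y}\,\Delta_{x,y}(a)&=
\big((\varphi_{x^{-1}}\ot id)\Delta_{x*y*x^{-1},x}(a)\big)_{21}\,R_{x,y},\\
(\varphi_z\ot\varphi_z)(R_{x,y})&=R_{z*x*z^{-1},\,z*y*z^{-1}},\\
(\Delta_{x,y}\ot id)(R_{x*y,z})&=
\big((id\ot\varphi_{y^{-1}})(R_{x,\,y*z*y^{-1}})\big)_{13}\,(R_{y,z})_{23},\\
(id\ot\Delta_{y,z})(R_{x,y*z})&=(R_{x,z})_{13}\,(R_{x,y})_{12}.
\end{align*}
Finally, (a), (b) and (d) are the definitions of the tensor product, the
conjugation and the braiding of $Rep(DT(H))$, which proves the last assertion.
\end{proof}

\end{document}
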